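\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dT}{\operatorname{d}_T}
\newcommand{\Kb}{\mathcal{K}_{\mathrm{big}}(X)}
\newcommand{\cR}{\mathcal{R}}

\title[Sharp local non-collapsing]{Sharp local non-collapsing for K\"ahler metrics in big cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a closed positive $(1,1)$-current which is K\"ahler on an open subset of a compact K\"ahler manifold of dimension $n$. We show that a small geodesic ball of radius $r$ on which the volume density of $T$ is bounded in $L^p$, $p>1$, has normalized volume at least $c\,r^{2n}|\log r|^{-n}$. No bound on the potential of $T$ is needed, and the rate is optimal even for smooth metrics of bounded density. This follows from an inequality between the radius of a ball and the distribution function of the density, which is sharp for every distribution function. We also obtain a necessary and sufficient Orlicz condition for uniform diameter bounds.
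\end{abstract}

\maketitle

\noindent {\bf Classification AMS 2020:} 32U15, 32Q15, 53C23.

\section{Introduction}

Guo-Phong-Song-Sturm \cite{GPSS1} discovered that the diameter of a K\"ahler metric and the volumes of its balls can be controlled through the integrability of its volume density, with no curvature assumption. Their theory was extended in \cite{Vu,GT,GPSS2,NV}. In dimension $n$, a global $L^p$ bound on the density, $p>1$, gives balls of radius $r$ a normalized volume at least $c_\varepsilon r^{2n+\varepsilon}$. W.~Zhang and Y.~Zhang \cite{ZZ1} raised the question of the Euclidean rate $r^{2n}$ and proved the lower bound $c_\varepsilon r^{2n}|\log r|^{-2n-\varepsilon}$, which is the best one we know of. For densities bounded in $L^1\log^qL$, $q>n$, they recently reached the optimal power $r^{2nq/(q-n)}$ in \cite{ZZ2}.

Less is known when the hypotheses are local. Guo-Song \cite{GS} proved a non-collapsing estimate for balls on which the Ricci curvature is bounded below. Vu \cite{Vu} required instead a bound on the potential and the integrability of the density on the ball alone. Do-Nguyen-Vu \cite[Theorem 1.1]{DNV} extended this to currents $T=\theta+dd^c\varphi$ in big classes. They assume an $L^p$ bound for the density on a ball and a bound for $\|\varphi-V_\theta\|_{L^\infty(X)}$, where $V_\theta$ is the largest non-positive $\theta$-psh function. Their lower bound is $c_\varepsilon r^{4n^2+\varepsilon}$. In this paper we remove the assumption on the potential and determine the exact rate.

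Let $(X,\omega_X)$ be a connected compact K\"ahler manifold of dimension $n\ge1$, with $\int_X\omega_X^n=1$, and let $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$. As in \cite{DNV}, $\Kb$ is the set of closed positive $(1,1)$-currents $T$ which are smooth K\"ahler forms on some non-empty open set $U_T$. We write $\dT$ for the length distance on $U_T$, $B_T(x,r)$ for its open balls, and $\dT(x,\partial U_T)$ for the supremum of the $r$ such that $B_T(x,r)\Subset U_T$. Put $\|T\|:=\int_XT\wedge\omega_X^{n-1}$ and $\Vol_T(E):=\int_ET^n$ for $E\subset U_T$.

The class $\alpha$ of $T$ is big, and its volume satisfies $\vol(\alpha)\ge V_T:=\int_X\langle T^n\rangle$, with equality if $T$ has minimal singularities \cite{Bo,BEGZ}. On $U_T$ we define
\[
\mu_T:=\vol(\alpha)^{-1}\,T^n=f_T\,\omega_X^n .
\]
Thus $\mu_T(U_T)\le1$. We call a ball $B=B_T(x,r)$ \emph{admissible} in either of the following cases:
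\begin{itemize}
\item[(a)] $r\le\dT(x,\partial U_T)$ and $B\ne X$;
\item[(b)] $T$ has minimal singularities, $X\setminus U_T$ is analytic, and $B\neq U_T$.
\end{itemize}
Case (a) is the local setting of \cite{DNV}. Case (b) allows the ball to reach the singular set, as in \cite{Vu,NV}. The excluded balls have volume $\vol(\alpha)$. Our first result is the following.

\begin{theorem}\label{thm-Lp}
Let $A>0$, $K>0$ and $p>1$. Let $T\in\Kb$ be a current of class $\alpha$ with $\|T\|\le A$, and let $B_T(x,r)$ be an admissible ball such that
\[
\int_{B_T(x,r)}f_T^{\,p}\,\omega_X^n\le K .
\]
Then there is a constant $C=C(X,\omega_X,p,A,K)$ such that $r\le C$ and
\[
\Vol_T\big(B_T(x,r)\big)\ \ge\ \frac1C\,\frac{r^{2n}}{\log^n(e+1/r)}\,\vol(\alpha).
\]
\end{theorem}

Since $V_T\le\vol(\alpha)$, the theorem remains true with $V_T$ in place of $\vol(\alpha)$ in both the hypothesis and the conclusion. It therefore contains \cite[Theorem 1.1 and Corollary 1.2]{DNV}. Already for K\"ahler forms on $X$, it lowers the power of the logarithm in \cite{ZZ1} from $2n+\varepsilon$ to $n$.

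Theorem \ref{thm-Lp} is a special case of an inequality in which nothing is assumed about the density. For $0<v\le1$ and a non-increasing function $D:[0,\infty)\to[0,v]$, put
\[
\cR(v,D):=v^{\frac1{2n}}\sqrt{\log(e/v)}+\int_0^\infty D(t)^{\frac1{2n}}\,dt .
\]
For a ball $B\subset U_T$, let $D_B(t):=\mu_T\big(B\cap\{\log f_T>t^2\}\big)$.

\begin{theorem}\label{thm-main}
There is a constant $C=C(X,\omega_X)$ such that, for every $T\in\Kb$ and every admissible ball $B=B_T(x,r)$,
\[
r\le C\,\|T\|^{1/2}\,\cR\big(\mu_T(B),D_B\big).
\]
\end{theorem}

This inequality is optimal on every manifold and for every distribution function.

\begin{theorem}\label{thm-sharp}
There is a constant $c=c(X,\omega_X)>0$ with the following property. Let $0<v\le c$, and let $D:[0,\infty)\to[0,v]$ be non-increasing with bounded support. Then there are a K\"ahler form $\omega$ cohomologous to $\omega_X$ and a ball $B=B_\omega(x,r)\ne X$ such that
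\[
\mu_\omega(B)=v,\qquad D_B\le D,\qquad f_\omega\le c^{-1}\ \text{ on }X\setminus B,\qquad r\ge c\,\cR(v,D).
\]
\end{theorem}

Taking $D=0$, we get for every small $r$ a K\"ahler form with $f_\omega\le C$ on all of $X$ and a ball of radius $r$ whose volume is at most $Cr^{2n}|\log r|^{-n}$. Hence Theorem \ref{thm-Lp} is sharp, and the Euclidean rate fails even under a global $L^\infty$ bound. A curvature bound on the ball does not restore it; see Remark \ref{rem-flat}.

The last two theorems also settle the problem for Orlicz conditions. Let $h:[0,\infty)\to[0,\infty)$ be non-decreasing with $h(1)>0$. Consider the condition
\begin{equation}\label{eq-orlicz}
\int_Bh(\log^+f_T)\,f_T\,\omega_X^n\le K,
\end{equation}
and put, for $\lambda\ge1$,
\[
I_h(\lambda):=\int_\lambda^\infty\Big(\frac{t^n}{h(t)}\Big)^{\frac1{2n-1}}\frac{dt}t .
\]

\begin{corollary}\label{cor-orlicz}
Let $A,K>0$.

\emph{(i)} If $I_h(1)<\infty$, there are a constant $C$ and a positive function $\Phi$, depending only on $X,\omega_X,A,K,h$, such that $r\le C$ and $\mu_T(B)\ge\Phi(r)$ whenever $\|T\|\le A$ and $B=B_T(x,r)$ is an admissible ball satisfying \eqref{eq-orlicz}. For $r\le1$ one can take
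\begin{align*}
\Phi(r)&=C^{-1}r^{\frac{2nq}{q-n}}&&\text{if } h(t)=t^q,\ q>n,\\
\Phi(r)&=\exp\big(-Cr^{-\frac{2n}{q-2n+1}}\big)&&\text{if } h(t)=t^n\log^q(e+t),\ q>2n-1 .
\end{align*}
Both rates are optimal as $r\to0$, up to the value of $C$.

\emph{(ii)} If $I_h(1)=\infty$, there are K\"ahler forms $\omega_j$ cohomologous to $\omega_X$, with $\int_Xh(\log^+f_{\omega_j})f_{\omega_j}\omega_X^n$ bounded, and balls $B_{\omega_j}(x,r_j)\neq X$ whose radii tend to $\infty$ and whose volumes tend to $0$.
\end{corollary}

In particular, a global bound of type \eqref{eq-orlicz} controls the diameter if and only if $I_h(1)<\infty$. For $h(t)=t^n\log^q(e+t)$, diameter bounds were known when $q>2n$, by Guedj-Guenancia-Zeriahi \cite{GGZ} (see also \cite{GT,Liu}). L.~Zhang and Z.~Zhang \cite{LZ} treated $q=2n$ with additional iterated logarithms. The exact condition is $q>2n-1$. The first rate in (i) is that of \cite{GS,ZZ2}; what is new there is that it holds under a purely local hypothesis and for singular metrics.

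We now describe the method. We solve a Monge-Amp\`ere equation whose right-hand side is concentrated on a ball, and use the arithmetic-geometric mean inequality to produce a function $w$ with large Laplacian there. This use of an auxiliary equation comes from \cite{CC,GPT,GS,GPSS1}. The earlier non-collapsing proofs go on to use $L^\infty$ estimates for potentials. We insert $w$ in a Caccioppoli inequality instead. Only an integral of $w$ over an annulus then has to be estimated, and the uniform exponential integrability of quasi-psh functions is enough for that. We obtain a bound for the width of each annulus across which the volume doubles, and we add up these widths. The examples are radial, like those in \cite[Example 3.1]{GS} and \cite[Section 5]{GGZ}.

Section \ref{sec-sublevel} fixes the notation and estimates sublevel sets of potentials. The Caccioppoli inequality is proved in Section \ref{sec-cacc} and applied to annuli in Section \ref{sec-annuli}. Radial metrics are constructed in Section \ref{sec-radial}. Section \ref{sec-proofs} contains the proofs of the results above.

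\section{Sublevel sets of potentials}\label{sec-sublevel}

Replacing $T$ by $T/\|T\|$ does not change $\mu_T$ or $f_T$, and it divides distances by $\|T\|^{1/2}$. In Sections \ref{sec-sublevel}--\ref{sec-annuli} we therefore assume $\|T\|=1$, and constants depend only on $(X,\omega_X)$. We write $\mu=\mu_T$ and $f=f_T$. Gradients are taken with respect to $T$.

The classes of closed positive currents of mass one form a bounded set. So we can write $T=\theta+dd^c\varphi$ with $\theta$ smooth, $\theta\le C\omega_X$ and $\sup_X\varphi=0$. The function $\varphi$ is smooth on $U_T$. We will use three known facts.
\begin{itemize}
\item[(F1)] \cite{Ti} There are $\varepsilon_0>0$ and $C_1\ge1$ such that $\int_Xe^{-\varepsilon_0\psi}\omega_X^n\le C_1$ for every $\theta$-psh function $\psi$ with $\sup_X\psi=0$.
\item[(F2)] \cite[Theorems 3.1 and 4.1]{BEGZ} If $\nu$ is a probability measure with bounded density, there is a $\theta$-psh function $\phi$ with minimal singularities such that $\sup_X\phi=0$ and $\langle(\theta+dd^c\phi)^n\rangle=\vol(\alpha)\,\nu$.
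\item[(F3)] \cite{Di}, \cite[Proposition 1.11]{BEGZ} If $S$ is a closed positive $(1,1)$-current with locally bounded potentials on $U_T$, and $S^n\ge g\,T^n$ there for a bounded function $g\ge0$, then $S\wedge T^{n-1}\ge g^{1/n}T^n$ on $U_T$.
\end{itemize}

Fix an admissible ball $B=B_T(x,r)$, and put $v:=\mu(B)$ and $B(t):=B_T(x,t)$. The function $\dT(x,\cdot)$ takes every value in $[0,r)$, because $X$ is connected in case (a) and $U_T$ is connected in case (b). Its level sets have measure zero, since its gradient has norm $1$ almost everywhere. Hence $t\mapsto\mu(B(t))$ is an increasing homeomorphism from $[0,r]$ onto $[0,v]$.

For $s,\sigma\in(0,1]$ we define
\begin{gather*}
\tau_B(s):=\inf\{t\ge0:D_B(t)\le s\},\qquad \ell_B(s):=\log(e/s)+\tau_B(s/2)^2,\\
\Psi_B(\sigma):=\int_0^\sigma\sqrt{\ell_B(s)}\;s^{\frac1{2n}}\frac{ds}s .
\end{gather*}
The function $\ell_B$ is decreasing and at least $1$, and $\ell_{B'}\le\ell_B$ if $B'\subset B$. By Fubini's theorem, $\int_0^1\tau_B(s)s^{\frac1{2n}-1}ds=2n\int_0^\infty D_B^{\frac1{2n}}dt$. It follows that
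\begin{equation}\label{eq-Psi}
\Psi_B(v)\le C\,\cR(v,D_B).
\end{equation}
Since $\ell_B$ is decreasing, we also have
\begin{equation}\label{eq-dyadic}
\sum_{j\ge0}(2^{-j}\sigma)^{\frac1{2n}}\sqrt{\ell_B(2^{-j}\sigma)}\le C\,\Psi_B(\sigma).
\end{equation}

\begin{lemma}\label{lem-sublevel}
Let $s\in(0,1]$.

\emph{(i)} If $E\subset B$ is a Borel set with $\mu(E)\ge s$, then $\int_E\omega_X^n>e^{-\ell_B(s)}$.

\emph{(ii)} There is a constant $C_2$ such that $\mu\big(B\cap\{\psi<-C_2\ell_B(s)\}\big)<s$ for every $\theta$-psh function $\psi$ with $\sup_X\psi=0$.
\end{lemma}

\begin{proof}
Put $t=\tau_B(s/2)$. As $D_B$ is right-continuous, $D_B(t)\le s/2$. So the part of $E$ where $f\le e^{t^2}$ has $\mu$-measure at least $s/2$. Its $\omega_X^n$-measure is then at least $\frac s2e^{-t^2}>e^{-\ell_B(s)}$. This proves (i).

Let $C_2=(1+\log C_1)/\varepsilon_0$. By (F1) and $\ell_B\ge1$, the set $\{\psi<-C_2\ell_B(s)\}$ has $\omega_X^n$-measure at most $e^{-\ell_B(s)}$. Thus (ii) follows from (i).
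\end{proof}

\section{Caccioppoli inequality}\label{sec-cacc}

This section contains the only integration by parts involving the auxiliary solution. It takes place inside $U_T$, where $T$ is smooth. Define a Lipschitz function $\chi:\mathbb R\to[0,1]$ by
\[
\chi(t):=1-(3+t)^{-1/2}\ \text{ for }t\ge-2,\qquad\chi(t):=0\ \text{ for }t\le-2 .
\]
We have $\chi\ge1/4$ on $[-1,\infty)$, and $\chi^2/\chi'\le2(3+t)^{3/2}$ for $t>-2$. Given $0<a<b<r$, put
\begin{equation}\label{eq-eta}
\eta:=\min\Big\{1,\frac{(b-\dT(x,\cdot))_+}{b-a}\Big\},\qquad\mathcal A:=B(b)\setminus B(a).
\end{equation}
Then $\eta=1$ on $B(a)$, $\eta=0$ outside $B(b)$, and $|\nabla\eta|\le(b-a)^{-1}\mathbf 1_{\mathcal A}$ almost everywhere.

\begin{proposition}\label{prop-cacc}
Let $E\subset U_T$ be compact with $\mu(E)>0$. Let $\phi$ be given by \emph{(F2)} for $\nu=\mu(E)^{-1}\mathbf 1_E\,\mu$, and put $w:=\phi-\varphi$. Then, for every $L>0$,
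\[
\int_{U_T}\eta^2\chi(w/L)\big(\mu(E)^{-\frac1n}\mathbf 1_E-1\big)\,d\mu\le\frac{CL}{(b-a)^2}\int_{\mathcal A}\Big(3+\frac{|\varphi|}L\Big)^{3/2}d\mu .
\]
\end{proposition}

In case (a) the function $\eta$ has compact support in $U_T$. In case (b) we need the following standard cut-off functions.

\begin{lemma}\label{lem-cutoff}
If $X\setminus U_T$ is analytic, there are Lipschitz functions $0\le\zeta_j\le1$ with compact support in $U_T$ such that $\zeta_j\to1$ pointwise on $U_T$ and $\int_{U_T}|\nabla\zeta_j|^2d\mu\to0$.
\end{lemma}

\begin{proof}
Choose an $\omega_X$-psh function $\psi\le0$ which is smooth on $U_T$ and tends to $-\infty$ along $X\setminus U_T$; see \cite[Lemma 2.1]{DP}. The positive current $P:=\langle T^{n-1}\rangle$ is closed on $X$ by \cite[Theorem 1.8]{BEGZ}. Let $\gamma$ be a smooth convex function, constant near $-\infty$, with $0\le\gamma'\le1$ and with $\gamma''\ge1/2$ on $[0,1]$. Then $\gamma(\psi+j)$ is smooth on $X$, and
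\[
dd^c\gamma(\psi+j)\ge\gamma''(\psi+j)\,d\psi\wedge d^c\psi-\omega_X .
\]
Integrating against $P$ gives
\[
\int_{\{-j\le\psi\le-j+1\}}d\psi\wedge d^c\psi\wedge T^{n-1}\le2\int_X\omega_X\wedge P
\]
for every $j$. Hence $\zeta_j:=(1+\psi/j)_+$ satisfies $\int_{U_T}|\nabla\zeta_j|^2d\mu=O(1/j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cacc}]
Since $\phi$ has minimal singularities, $\phi\ge\varphi-O(1)$. So $w$ is a locally bounded quasi-psh function on $U_T$, and in particular $w\in W^{1,2}_{\rm loc}(U_T)$. On $U_T$ we have $(T+dd^cw)^n=\mu(E)^{-1}\mathbf 1_ET^n$. By (F3),
\[
dd^cw\wedge T^{n-1}\ge g\,T^n,\qquad\text{where }g:=\mu(E)^{-\frac1n}\mathbf 1_E-1 .
\]
As $T^{n-1}$ is closed, there is a dimensional constant $c_n>0$ such that
\[
\int\xi g\,d\mu\le-c_n\int\langle\nabla\xi,\nabla w\rangle\,d\mu
\]
for all smooth $\xi\ge0$ with compact support in $U_T$. By mollification, the same holds for all $\xi\ge0$ in $W^{1,2}$ with compact support in $U_T$.

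Let $u$ be Lipschitz with compact support in $U_T$, and take $\xi=u^2\chi(w/L)$. Almost everywhere on $\{w\le-2L\}$ we have $\nabla\xi=0$. On $\{w>-2L\}$, with $\chi$ and $\chi'$ evaluated at $w/L$, we have
\[
-\langle\nabla\xi,\nabla w\rangle=-\frac{\chi'}Lu^2|\nabla w|^2-2\chi u\langle\nabla u,\nabla w\rangle\le L\,\frac{\chi^2}{\chi'}\,|\nabla u|^2 .
\]
Therefore
\begin{equation}\label{eq-cacc}
\int u^2\chi(w/L)\,g\,d\mu\le2c_nL\int\Big(3+\frac{w_+}L\Big)^{3/2}|\nabla u|^2\,d\mu .
\end{equation}
In case (a) we take $u=\eta$ and use $w_+\le|\varphi|$, which holds because $\phi\le0$.

In case (b), both $\phi$ and $\varphi$ have minimal singularities, so $w$ is bounded. We take $u=\eta\zeta_j$, for which $|\nabla u|^2\le2|\nabla\eta|^2+2|\nabla\zeta_j|^2$. By Lemma \ref{lem-cutoff}, the contribution of $\nabla\zeta_j$ to \eqref{eq-cacc} tends to $0$. The left-hand side converges by dominated convergence, and we conclude as before.
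\end{proof}

\section{Width of annuli}\label{sec-annuli}

We now bound $b-a$ in terms of volumes. Put $\delta:=64^{-n}$.

\begin{proposition}\label{prop-width}
Let $0<a<b<r$ be such that $\mu(B(a))=s\le\delta$ and $\mu(B(b))=2s$. Then
\[
b-a\le C\,s^{\frac1{2n}}\Big(\frac1s\int_0^s\ell_B(\sigma)^{3/2}\,d\sigma\Big)^{1/3}.
\]
\end{proposition}

\begin{proof}
We may assume that
\[
L:=C_2\Big(\frac2s\int_0^s\ell_B(\sigma)^{3/2}d\sigma\Big)^{2/3}
\]
is finite. Since $\ell_B$ is decreasing, $L\ge C_2\ell_B(s/2)$. Choose a compact set $E\subset B(a)$ with $\mu(E)\ge3s/4$, and apply Proposition \ref{prop-cacc}.

We first estimate the left-hand side. By Lemma \ref{lem-sublevel}, $\mu(B\cap\{\phi<-L\})<s/2$. Since $w\ge\phi$, we get $\chi(w/L)\ge1/4$ on a subset of $E$ of measure at least $s/4$. Using also $\mu(E)\le s$ and $s^{-1/n}\ge64$, we see that the left-hand side is at least
\[
\frac{s^{1-\frac1n}}{16}-2s\ \ge\ \frac{s^{1-\frac1n}}{32}.
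\]

For the right-hand side, Lemma \ref{lem-sublevel} says that the decreasing rearrangement of $|\varphi|$ on $(B,\mu)$ is at most $C_2\ell_B$. As $\mu(\mathcal A)=s$, this gives
\[
\int_{\mathcal A}|\varphi|^{3/2}d\mu\le\int_0^s\big(C_2\ell_B(\sigma)\big)^{3/2}d\sigma=\frac s2L^{3/2}.
\]
So the right-hand side is at most $CLs/(b-a)^2$. Comparing the two bounds, we obtain $(b-a)^2\le Cs^{1/n}L$.
\end{proof}

When $n=1$, the power $3/2$ is too large for the summation in Section \ref{sec-proofs}. In that case we use the conformal invariance of the Dirichlet integral.

\begin{proposition}\label{prop-curve}
Suppose $n=1$. Let $0<a<b<r$ and $s>0$ be such that $\mu(B(a))\ge s$ and $\mu(B\setminus B(b))\ge s$. Then $(b-a)^2\le C\,\mu(B(b)\setminus B(a))\,\ell_B(s)$.
\end{proposition}

\begin{proof}
Here $\vol(\alpha)=\|T\|=1$. The function $\eta$ in \eqref{eq-eta} defines an element of $W^{1,2}(X)$. In case (a) we extend it by zero, and in case (b) the finite set $X\setminus U_T$ is removable. Moreover,
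\[
\mathcal E:=\int_Xd\eta\wedge d^c\eta\le\frac{C\mu(\mathcal A)}{(b-a)^2}.
\]
Trudinger's inequality \cite{Tr} on $(X,\omega_X)$ states that $\int_X\exp\big(c(\eta-\bar\eta)^2/\mathcal E\big)\,\omega_X\le C$, where $\bar\eta=\int_X\eta\,\omega_X$. We have $|\eta-\bar\eta|\ge1/2$ on one of the sets $B(a)$ and $B\setminus B(b)$. By Lemma \ref{lem-sublevel}, both have $\omega_X$-area at least $e^{-\ell_B(s)}$. Hence $1/\mathcal E\le C\ell_B(s)$, and the result follows.
\end{proof}

\section{Radial metrics}\label{sec-radial}

In this section we construct metrics whose volume is distributed in a prescribed way around a point $x\in X$. In suitable coordinates centered at $x$, we have $\omega_X=dd^c(|z|^2+Q)$ with $Q=O(|z|^3)$. We subtract $dd^c$ of the product of $Q$ with a cut-off function at a small scale, and then dilate the coordinates. This yields a K\"ahler form $\omega_0$ cohomologous to $\omega_X$ which is a constant multiple of $dd^c|z|^2$ near the closure of the coordinate ball $\mathbb B=\{|z|<1\}$. Put $m:=\int_{\mathbb B}\omega_0^n<1$.

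\begin{lemma}\label{lem-radial}
Let $M$ be a smooth increasing diffeomorphism of $[0,m]$ which is linear near $0$ and is the identity near $m$. Define a function $s$ on $\mathbb B$ by $M(s(z))=m|z|^{2n}$. Then there is a K\"ahler form $\omega$ cohomologous to $\omega_X$, equal to $\omega_0$ outside $\mathbb B$, such that $\omega^n=\omega_0^n/M'(s)$ on $\mathbb B$. For $0<v<m$, the set $\{s<v\}$ has $\omega^n$-measure $v$, and it is the geodesic ball of center $x$ and radius
\begin{equation}\label{eq-radius}
c_n'\int_0^v\Big(\frac{sM'(s)}{M(s)}\Big)^{1/2}s^{\frac1{2n}}\frac{ds}s,
\end{equation}
where $c_n'>0$ depends only on $n$.
\end{lemma}

\begin{proof}
Put $t=\log|z|$, choose $u(t)$ with $u'=s^{1/n}$, and let $\omega:=dd^cu(\log|z|)$ on $\mathbb B$. Since $u',u''>0$, this form is K\"ahler away from $0$. Near $0$, the function $u$ is affine in $|z|^2$, so $\omega$ is smooth and K\"ahler there too. We have
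\[
\int_{\{\log|z|<t\}}\omega^n=u'(t)^n=s .
\]
The choice $M=\mathrm{id}$ gives $\omega_0$. Hence, after adding a constant to $u$, the potentials of $\omega$ and $\omega_0$ agree near $\partial\mathbb B$, and $\omega$ extends as required. The formula for $\omega^n$ follows by differentiating the last identity.

The arc length along a ray is a fixed multiple of $\sqrt{u''}\,dt$. Rays are orthogonal to the spheres $\{|z|=\mathrm{const}\}$, so they minimize the distance from $x$. Finally $u''dt=\frac1ns^{\frac1n-1}ds$ and $dt=\frac{M'}{2nM}ds$, which gives \eqref{eq-radius}.
\end{proof}

\begin{remark}\label{rem-flat}
\emph{The logarithm in Theorem \ref{thm-Lp} is needed even for flat balls. On $\mathbb P^1$, let $v$ be small, put $L=\log(1/v)$, and take $M(s)=\frac m2e^{-L(v-s)/v}$ on $[v/2,v]$. There $M'\ge1$, and $M$ extends to $[0,m]$ as in Lemma \ref{lem-radial} with $M'\ge1/3$. The density is then bounded independently of $v$. On $\{v/2<s<v\}$ the function $u''$ is constant, so this region is a flat cylinder. Its area is $v/2$ and its length is comparable to $\sqrt{vL}$. The product of $n$ copies of this metric on $(\mathbb P^1)^n$ has bounded density. It contains a flat ball of radius $r\asymp\sqrt{vL}$ and volume $O(v^n)=O(r^{2n}|\log r|^{-n})$.}
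\end{remark}

\section{Proof of main results}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We normalize $\|T\|=1$ and keep the notation of Section \ref{sec-sublevel}. By \eqref{eq-Psi}, it is enough to prove
\begin{equation}\label{eq-goal}
r\le C\,\Psi_B(v).
\end{equation}
We may assume that $\Psi_B(v)$ is finite.

\smallskip
\emph{Case 1: $n\ge2$ and $v\le\delta$.} Fix $r_0\in(0,r)$ and put $v_k:=2^{-k}\mu(B(r_0))$. Define $r_k$ by $\mu(B(r_k))=v_k$, so that $r_k\to0$. For $k\ge1$, Proposition \ref{prop-width} and the subadditivity of $t\mapsto t^{1/3}$ give
\[
r_{k-1}-r_k\le Cv_k^{\frac1{2n}}\Big(\sum_{j>k}2^{k-j}\ell_B(v_j)^{3/2}\Big)^{1/3}\le C\sum_{j>k}2^{-(j-k)(\frac13-\frac1{2n})}\,v_j^{\frac1{2n}}\sqrt{\ell_B(v_j)}.
\]
We have $\frac13-\frac1{2n}\ge\frac1{12}$. Summing over $k$ and using \eqref{eq-dyadic}, we get $r_0\le C\Psi_B(v)$. Letting $r_0\to r$ proves \eqref{eq-goal}, with a constant that we call $C_3$.

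\smallskip
\emph{Case 2: $n\ge2$ and $v>\delta$.} Put $\rho:=2C_3\Psi_B(\delta)$. Let $N$ be the number of integers $i\ge0$ with $(2i+1)\rho<r$. For each of them choose $y_i$ with $\dT(x,y_i)=2i\rho$. The balls $B_i:=B_T(y_i,\rho)$ are disjoint, admissible and contained in $B$. If $\mu(B_i)\le\delta$, Case 1 would give
\[
\rho\le C_3\Psi_{B_i}(\mu(B_i))\le C_3\Psi_B(\delta)=\rho/2,
\]
which is absurd. So $\mu(B_i)>\delta$ for every $i$, and $N\le1/\delta$. Hence $r\le(2N+1)\rho\le C\Psi_B(v)$.

\smallskip
\emph{Case 3: $n=1$.} For $k\in\mathbb Z$, define $r_k$ by $\mu(B(r_k))=v/(1+2^k)$. The annulus $B(r_k)\setminus B(r_{k+1})$ has measure at most $2^{-|k|}v$. The sets $B(r_{k+1})$ and $B\setminus B(r_k)$ have measure at least $2^{-|k|-2}v$. By Proposition \ref{prop-curve},
\[
r_k-r_{k+1}\le C\big(2^{-|k|}v\,\ell_B(2^{-|k|-2}v)\big)^{1/2}.
\]
Summing over $k\in\mathbb Z$ and using \eqref{eq-dyadic}, we obtain \eqref{eq-goal}.
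\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Lp}]
Let $B=B_T(x,r)$ and $v=\mu_T(B)$. By Chebyshev's inequality, $D_B(t)\le\min\{v,Ke^{-(p-1)t^2}\}$. Define $t_0>0$ by $(p-1)t_0^2=\log(e/v)$. For $t\ge0$ we have $D_B(t_0+t)\le Kve^{-(p-1)t^2}$. Thus
\[
\int_0^\infty D_B^{\frac1{2n}}dt\le(t_0+C)\,v^{\frac1{2n}},
\]
and Theorem \ref{thm-main} gives
\begin{equation}\label{eq-Lp}
r^{2n}\le Cv\log^n(e/v).
\end{equation}
In particular $r^{2n}\le C\sqrt v$. This shows that $r\le C$ and that $\log(e/v)\le C\log(e+1/r)$. Substituting the last bound in \eqref{eq-Lp} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
We use the notation of Section \ref{sec-radial}. Put $C_0:=\frac2m\max_X(\omega_0^n/\omega_X^n)\ge2$, and assume $v\le\min\{m/4,C_0^{-2}\}$. For $0<s\le v$, let
\[
\tau(s):=\sup\{t\ge0:D(t)\ge s\},\qquad G(s):=\tau(s)^2+\log\frac1{C_0v},
\]
with $\sup\varnothing=0$. The function $G$ is bounded and non-increasing, and $G\ge\tau^2+\frac12\log(1/v)$. By Fubini's theorem, $\int_0^v\tau(s)s^{\frac1{2n}-1}ds=2n\int_0^\infty D^{\frac1{2n}}dt$. Consequently,
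\[
\cR(v,D)\le C\int_0^v\sqrt{G(s)}\,s^{\frac1{2n}}\frac{ds}s .
\]
Put $v_k:=2^{-k}v$, $d_0:=G(v)$, and $d_k:=G(v_k)-G(v_{k-1})\ge0$ for $k\ge1$. Since $\sqrt{G(v_k)}\le\sum_{j\le k}\sqrt{d_j}$, we get
\[
\cR(v,D)\le C\sum_{k\ge0}v_k^{\frac1{2n}}\sqrt{G(v_k)}\le C\sum_{j\ge0}v_j^{\frac1{2n}}\sqrt{d_j}.
\]
The last series converges. Choose $N$ such that its terms with $j\le N$ make up at least half of its sum.

Fix a smooth function $\beta\ge0$ with compact support in $(1/2,1)$ and integral $1$. For $0\le s\le v$, define
\[
\kappa(s):=\sum_{k=0}^N\frac{d_k}{v_k}\,\beta\Big(\frac s{v_k}\Big),\qquad M(s):=\frac{ms}{2v}\exp\Big(-\int_s^v\kappa\Big).
\]
Then $M$ is linear near $0$ and near $v$, with $M(v)=m/2$ and $M'(v)\ge2$. We can extend it to $[0,m]$ as in Lemma \ref{lem-radial}, with $M'\ge1/3$ on $[v,m]$. Let $\omega$ be the resulting K\"ahler form, and let $B:=\{s<v\}$. Then $\mu_\omega(B)=v$, and $f_\omega\le C$ outside $B$.

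On $(0,v]$ we have $sM'/M=1+s\kappa$. By \eqref{eq-radius}, the radius of $B$ satisfies
\[
r\ge c_n'\int_0^v\sqrt{s\kappa(s)}\,s^{\frac1{2n}}\frac{ds}s\ge c\sum_{k=0}^Nv_k^{\frac1{2n}}\sqrt{d_k}\ge c'\,\cR(v,D).
\]
It remains to bound the density on $B$. For $v_{k+1}<s\le v_k$, we have $\int_s^v\kappa\le G(v_k)\le G(s)$. Hence
\[
M'(s)\ge\frac{M(s)}s\ge\frac m{2v}e^{-G(s)}=\frac{mC_0}2e^{-\tau(s)^2},
\]
and so $\log f_\omega\le\tau(s)^2$ on $B\setminus\{x\}$. The map $s$ sends $\mu_\omega|_B$ to the Lebesgue measure on $(0,v)$, and $\tau(s)>t$ implies $s\le D(t)$. We conclude that $D_B\le D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-orlicz}]
For $\lambda\ge1$, put $\lambda_i:=2^i\lambda$ and $b_i:=\big(\lambda_i^n/h(\lambda_i)\big)^{\frac1{2n-1}}$. Since $h$ is non-decreasing,
\[
C^{-1}I_h(2\lambda)\le\sum_{i\ge1}b_i\le CI_h(\lambda).
\]

\emph{The estimates.} Let $B$ be as in (i), and put $v=\mu_T(B)$. For $i\ge1$, let $a_i:=\mu_T(B\cap\{\lambda_i<\log f_T\le\lambda_{i+1}\})$. Then $\sum a_ih(\lambda_i)\le K$. By the subadditivity of $t\mapsto t^{1/2n}$ and H\"older's inequality,
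\[
\int_{\sqrt{\lambda_1}}^\infty D_B^{\frac1{2n}}dt\le\sum_{i\ge1}a_i^{\frac1{2n}}\sqrt{\lambda_{i+1}}\le\sqrt2\,K^{\frac1{2n}}\Big(\sum_{i\ge1}b_i\Big)^{1-\frac1{2n}}.
\]
Theorem \ref{thm-main} now gives, for every $\lambda\ge1$,
\begin{equation}\label{eq-upper}
r\le Cv^{\frac1{2n}}\sqrt{\lambda+\log(e/v)}+C\,I_h(\lambda)^{1-\frac1{2n}}.
\end{equation}
Taking $\lambda=1$ shows that $r\le C$. Taking $\lambda$ so large that the last term is at most $r/2$ gives a positive lower bound $\Phi(r)$ for $v$.

For the two explicit weights we may assume that $v$ is small, and we choose $\lambda$ with $h(\lambda)=1/v$. The right-hand side of \eqref{eq-upper} and the quantity $I_h(2\lambda)^{1-\frac1{2n}}$ are then both comparable to
\begin{equation}\label{eq-rates}
v^{\frac{q-n}{2nq}}\quad\text{for }h(t)=t^q,\qquad\quad\big(\log(1/v)\big)^{-\frac{q-2n+1}{2n}}\quad\text{for }h(t)=t^n\log^q(e+t).
\end{equation}
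This yields the stated functions $\Phi$.

\smallskip
\emph{The examples.} Let $v$ be small enough for Theorem \ref{thm-sharp} to apply and for $h(0)v\le K/2$ to hold. Given $\lambda\ge1$ and $N\ge1$, put
\[
\varepsilon:=\min\{K/2,\,vh(\lambda)\},\qquad\Sigma:=\sum_{i=1}^Nb_i,\qquad a_i:=\frac{\varepsilon b_i}{\Sigma\,h(\lambda_i)}\quad(1\le i\le N).
\]
Let $D(t)$ be the sum of the $a_i$ for which $\lambda_i>t^2$. Then $D\le\varepsilon/h(\lambda)\le v$. Let $\omega$ and $B$ be given by Theorem \ref{thm-sharp}. Since $D_B\le D$ and $h$ is non-decreasing,
\[
\int_Bh(\log^+f_\omega)\,d\mu_\omega\le h(0)v+\sum_{i=1}^Na_ih(\lambda_i)\le K .
\]
The integral over $X\setminus B$ is bounded as well, because $f_\omega\le c^{-1}$ there. As $D\ge a_i$ on $[\sqrt{\lambda_{i-1}},\sqrt{\lambda_i})$, the radius of $B$ satisfies
\[
r\ge c\sum_{i=1}^Na_i^{\frac1{2n}}\sqrt{\lambda_i}=c\,\varepsilon^{\frac1{2n}}\,\Sigma^{1-\frac1{2n}}.
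\]
If $I_h(1)=\infty$, then for each fixed $v$ and $\lambda$ we have $\Sigma\to\infty$ as $N\to\infty$. This proves (ii).

For the two explicit weights, take $h(\lambda)=1/v$ and $N$ large. Then $r\ge cI_h(2\lambda)^{1-\frac1{2n}}$, which is comparable to \eqref{eq-rates}. After multiplying $\omega$ by $A$, these examples show that both rates in (i) are optimal.
\end{proof}

\end{document}
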